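# A short proof of the Janson–Warnke lower tail bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Warnke proved that the exponent in Janson's lower tail inequality is asymptotically optimal in the Poisson regime. We give a one-page proof of a stronger bound. One application of Harris' inequality gives a first-order recursion for the truncated mean $\mathbb E[(\mu-X)\mathbf 1_{\{X\le k\}}]$, and this recursion telescopes to the Poisson rate function.

## 1. Introduction

Let $R$ be a random subset of a finite set $\Gamma$ that contains each $i\in\Gamma$ independently with probability $p_i$. Given a finite family $(Q(\alpha))_\alpha$ of subsets of $\Gamma$, put
$$I_\alpha=\mathbf 1_{\{Q(\alpha)\subseteq R\}},\qquad X=\sum_\alpha I_\alpha,\qquad \mu=\mathbb EX,\qquad \Pi=\max_\alpha \mathbb EI_\alpha .$$
We exclude the trivial case $\mu=0$. Define $\Lambda$ and $\delta$ by
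$$\Lambda=(1+\delta)\mu=\mu+\sum_{\alpha\sim\beta}\mathbb E I_\alpha I_\beta ,$$
where the sum is over ordered pairs $\alpha\ne\beta$ with $Q(\alpha)\cap Q(\beta)\ne\emptyset$. For $\varepsilon\in[0,1]$ write
$$x=(1-\varepsilon)\mu,\qquad P=\mathbb P(X\le x),\qquad L=\varepsilon^2\mu,$$
$$D=\int_x^\mu\log\frac{\mu}{u}\,du=\bigl((1-\varepsilon)\log(1-\varepsilon)+\varepsilon\bigr)\mu .$$
Here $D$ is the Poisson rate, denoted $\varphi(-\varepsilon)\mu$ in [9], and $D=\mu$ when $\varepsilon=1$. The inequalities $\log(\mu/u)\ge 1-u/\mu$ and $\log(1-\varepsilon)\le-\varepsilon$ give
$$L/2\le D\le L. \tag{1}$$

### Known results

We use two classical inequalities.

**Harris' inequality** [4]. If $\mathcal A$ is an increasing event and $\mathcal B$ is a decreasing event, then $\mathbb P(\mathcal A\cap\mathcal B)\le\mathbb P(\mathcal A)\mathbb P(\mathcal B)$.

Equivalently, decreasing events are positively correlated. As noted in [7], for $\Pi<1$ this gives
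$$P\ge\mathbb P(X=0)\ge\prod_\alpha(1-\mathbb EI_\alpha)\ge e^{-\mu/(1-\Pi)}. \tag{2}$$

**Janson's inequality** ([6]; see also [8, Theorem 2.14]). We have $P\le e^{-D/(1+\delta)}$.

We need only its weaker form
$$\mathbb P(X\le\mu-u)\le e^{-u^2/(2\Lambda)}\qquad(u\ge0). \tag{3}$$

Janson [6] also gave a lower bound for $P$ in a restricted range, losing a constant factor in the exponent. The asymptotically sharp lower bound is the main theorem of Janson and Warnke.

**Theorem A** ([9, Theorem 1]). *If $\max\{\Pi,\mathbf 1_{\{\varepsilon<1\}}\delta\}\le2^{-14}$ and $L\ge\mathbf 1_{\{\varepsilon<1\}}$, then $P\ge e^{-(1+\xi)D}$, where*
$$\xi=135\max\bigl\{\Pi^{1/8},\ \mathbf 1_{\{\varepsilon<1\}}\delta^{1/8},\ \mathbf 1_{\{\varepsilon<1\}}L^{-1/4}\bigr\}.$$

Recent work on lower tails [5, 10] still quotes [9] for the Poisson regime, and I know of no other proof of Theorem A. The proof in [9] estimates the Laplace transform of $X$ from both sides and applies Hölder's inequality with an exponent close to 1. It then controls the second-order errors by tuning auxiliary parameters. That argument breaks down for $\varepsilon$ near 1, so this range is treated separately.

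### What is new

We give a much shorter proof, which needs none of those steps. It yields the following bound, with no restriction on $\delta$ or $L$.

**Theorem 1.** *If $\Pi<1$ and $\varepsilon\in[0,1]$, then*
$$P\ge\frac{e^{-A}}{2\sqrt A},\qquad\text{where}\qquad A=\frac{D+\log(9L+18)}{1-\Pi}+\frac12\log(1+\delta).$$

In the form of Theorem A, this reads as follows.

**Corollary 2.** *If $\Pi\le1/2$, $\delta\le1$ and $L\ge1$, then $P\ge e^{-(1+\xi_0)D}$, where*
$$\xi_0=2\Pi+\frac{18+5\log L}{L}.$$

Thus the error terms $\Pi^{1/8}$ and $L^{-1/4}$ improve to $\Pi$ and $(1+\log L)/L$, and the term $\delta^{1/8}$ disappears. Moreover, when $\Pi\to0$ and $L\to\infty$, Theorem 1 gives $P\ge e^{-(1+o(1))D}$ as soon as $\log(1+\delta)=o(L)$, whereas Theorem A needs $\delta\to0$.

Section 2 proves Theorem 1, and Section 3 deduces Corollary 2 and Theorem A.

**Sources of the ideas.** For a binomial variable, inequality (5) below is an equality, which goes back to de Moivre (see [3]). Exploiting the correlation between $I_\alpha$ and $X-I_\alpha$ is standard in the Stein–Chen method [1, 2, 12]. One can read (5) as a lower bound on a discrete Stein kernel. For continuous distributions, such bounds were turned into tail lower bounds by Nourdin and Viens [11] and Viens [14]; see also Saumard [13]. Our contribution is to show that a discrete argument of this kind proves and sharpens Theorem A. We use no result from these papers.

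## 2. Proof of Theorem 1

Put $\theta=1/(1-\Pi)\ge1$, and note that $A\ge\theta$. If $\mu<1$, then (2) gives $P\ge e^{-\theta}\ge e^{-A}$, which suffices. So assume $\mu\ge1$.

Let $q_k=\mathbb P(X=k)$, and for real $y$ let
$$H(y)=\mathbb E\bigl[(\mu-X)\mathbf 1_{\{X\le y\}}\bigr].$$
For every integer $k$,
$$H(k)-H(k-1)=(\mu-k)q_k. \tag{4}$$
The maximum of $H$ is therefore $h:=H(\mu)=\frac12\mathbb E|X-\mu|$.

The plan is to bound $H(x)/h$ and $h$ from below, and then to pass from $H(x)$ to $P$.

**Step 1: the key inequality.** *For every integer $k\ge0$,*
$$kq_k\le\theta H(k-1). \tag{5}$$

The event $\{X-I_\alpha\le k-1\}$ is decreasing. It is the disjoint union of $\{X\le k-1\}$ and $\{I_\alpha=1,\,X=k\}$. Its intersection with the increasing event $\{I_\alpha=1\}$ is $\{I_\alpha=1,\,X\le k\}$. By Harris' inequality and $\mathbb EI_\alpha\le\Pi$,
$$\mathbb P(I_\alpha=1,\,X\le k)\le \mathbb EI_\alpha\cdot\mathbb P(X\le k-1)+\Pi\cdot\mathbb P(I_\alpha=1,\,X=k).$$
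Summing over $\alpha$ gives
$$\sum_{j\le k}jq_j\le\mu\sum_{j\le k-1}q_j+\Pi kq_k,$$
which rearranges to (5).

**Step 2: telescoping.** For integers $1\le k\le\mu$, relations (4) and (5) and Bernoulli's inequality give
$$H(k)\le\Bigl(1+\theta\,\frac{\mu-k}{k}\Bigr)H(k-1)\le\Bigl(\frac\mu k\Bigr)^{\theta}H(k-1).$$
Iterating over the integers $k\in(x,\mu]$, we get
$$h\le H(x)\prod_{x<k\le\mu}(\mu/k)^\theta .$$
For the smallest such $k$, if there is one, use $\mu=L+(1+\varepsilon)x\le(L+2)k$. For the others use $\log(\mu/k)\le\int_{k-1}^k\log(\mu/u)\,du$; these integrals sum to at most $D$. Hence
$$h\le H(x)\,(L+2)^\theta e^{\theta D}. \tag{6}$$

**Step 3: a lower bound for $h$.** By (4) and (5), every integer $k\ge0$ satisfies
$$\mu q_k=kq_k+H(k)-H(k-1)\le H(k)+(\theta-1)H(k-1)\le\theta h.$$
By Markov's inequality, $\mathbb P(|X-\mu|\le4h)\ge1/2$. At most $8h+1$ integers lie within distance $4h$ of $\mu$, so $\mu\le2\theta h(8h+1)$. This forces
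$$h\ge\frac{\sqrt\mu}{6\theta}, \tag{7}$$
since otherwise $2\theta h(8h+1)\le\frac49\mu+\frac13\sqrt\mu<\mu$.

**Step 4: from $H(x)$ to $P$.** Combining (6) and (7), and using $6\sqrt2\,\theta\le9\theta\le9^\theta$, we obtain
$$H(x)\ge\sqrt{2\mu}\,(9L+18)^{-\theta}e^{-\theta D}=\sqrt{2\Lambda}\,e^{-A}. \tag{8}$$
On the other hand, for every $t>0$ we have the pointwise bound
$$(\mu-X)\mathbf 1_{\{X\le x\}}\le t\,\mathbf 1_{\{X\le x\}}+(\mu-X-t)^+ .$$
Taking expectations and using (3),
$$H(x)\le tP+\int_t^\infty\mathbb P(X\le\mu-u)\,du\le tP+\int_t^\infty\frac ut\,e^{-u^2/(2\Lambda)}\,du=tP+\frac\Lambda t\,e^{-t^2/(2\Lambda)}.$$
Take $t=\sqrt{2\Lambda A}$, compare with (8), and divide by $\sqrt{2\Lambda}$:
$$e^{-A}\le\sqrt A\,P+\frac{e^{-A}}{2\sqrt A}.$$
Since $A\ge1$, the last term is at most $e^{-A}/2$. The theorem follows. ∎

## 3. Deduction of Corollary 2 and Theorem A

**Proof of Corollary 2.** Here $\theta\le1+2\Pi\le2$ and $9L+18\le27L$. Since $2\log27+\frac12\log2<7$,
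$$A\le\theta D+2\log L+7\le 9L,$$
where the second inequality uses $D\le L$ and $\log L\le L-1$. Theorem 1 now gives
$$-\log P\le A+\log\bigl(6\sqrt L\bigr)\le(1+2\Pi)D+9+\tfrac52\log L.$$
The right side is at most $(1+\xi_0)D$, because $D\ge L/2$. ∎

**Proof of Theorem A.** If $\varepsilon=1$, then $D=\mu$, and (2) gives $P\ge e^{-(1+2\Pi)D}\ge e^{-(1+\xi)D}$.

If $\varepsilon<1$, then Corollary 2 applies. Since $L\ge 1$ and $\log L\le2(\sqrt L-1)$,
$$\xi_0\le2\Pi+18L^{-1/2}\le20\max\{\Pi^{1/8},L^{-1/4}\}\le\xi .\qquad∎$$

## 4. Complements

Nothing in this section is needed for Theorem A.

**The second general bound of Janson and Warnke.** Theorem 2 of [9] states that if $\Pi<1$ and $L\ge\mathbf 1_{\{\varepsilon<1/50\}}(1+\delta)^{-1/2}$, then
$$P\ge\exp\bigl\{-KD\,(1+\mathbf 1_{\{\varepsilon<1/50\}}\delta)\bigr\},\qquad K=5000/(1-\Pi)^5 .$$
This also follows from Theorem 1, with the better constant $K=5000/(1-\Pi)$.

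If $\varepsilon\ge1/50$, then $\mu\le5000D$ by (1), so (2) suffices, as in [9]. Otherwise put $M=(1+\delta)L$, so that $M\ge\sqrt{1+\delta}\ge1$. Then
$$D\le M,\qquad \log(9L+18)\le\log(27M)\le4M,\qquad \tfrac12\log(1+\delta)\le M .$$
Hence $A\le6\theta M$. Since $2\sqrt A\le1+A\le e^A$, Theorem 1 and (1) give
$$-\log P\le2A\le12\theta M\le24\theta(1+\delta)D .$$

**The role of Janson's inequality.** It is used only to improve a prefactor. The trivial bound $H(x)\le\mu P$, together with (8), already gives
$$P\ge\sqrt{2/\mu}\;(9L+18)^{-\theta}e^{-\theta D}.$$
This uses only Harris' inequality, so it holds when the $I_\alpha$ are indicators of arbitrary increasing events, with $\mu\ge1$ and $\Pi<1$. It yields $P\ge e^{-(1+o(1))D}$ whenever $\Pi\to0$, $L\to\infty$ and $\log\mu=o(L)$, however large $\delta$ is.

**The coefficient of $\log(1+\delta)$ is best possible.** Let $\Gamma=\{0,1,\dots,n^2\}$ and $\eta=\sqrt{(\log n)/n}$. Take $p_0=1-\eta$, and for $1\le i\le n^2$ take $p_i=1/n$ and $Q(i)=\{0,i\}$. Then $\mu=(1-\eta)n$, $\Pi\le1/n$ and $\delta=n-1/n$. Applying (3) to a binomial variable gives, for every $\varepsilon$,
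$$P\le\eta+\mathbb P\bigl(\operatorname{Bin}(n^2,1/n)\le(1-\eta)n\bigr)\le\eta+n^{-1/2}=(1+\delta)^{-1/2+o(1)}$$
as $n\to\infty$. Choosing $\varepsilon$ so that $L$ stays fixed shows that the coefficient $\frac12$ in the definition of $A$ cannot be lowered.
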